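\documentclass[a4paper,reqno,11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The List 1-2-3 Theorem in Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be an infinite abelian group with exactly $t$ elements of finite order, and give each edge of a graph without isolated edges a list of elements of $\Gamma$. We show that lists of size $t+2$ always allow a choice of weights for which adjacent vertices have different sums. For $t \ge 18$, lists of size $t+1$ suffice, which is best possible. Our main tool is an extension of the weighted permanent theorem of Wu and Yang, in its form for avoiding values of linear forms, to groups with torsion.
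\end{abstract}

\section{Introduction}\label{section:introduction}

Let $G=(V,E)$ be a finite simple graph, let $\Gamma$ be an abelian group, and let $b:V\to\Gamma$ be fixed vertex weights. For an edge-weighting $\omega:E\to\Gamma$, the \emph{weighted degree} of a vertex $v$ is $s_\omega(v):=b(v)+\sum_{e\ni v}\omega(e)$. We call $\omega$ \emph{vertex-coloring} if $s_\omega(u)\neq s_\omega(v)$ for each edge $uv$. The weight of an isolated edge cannot separate its ends, so one considers only \emph{nice} graphs, which have no component isomorphic to $K_2$. For $\Gamma=\ZZ$ and $b=0$, Karo\'nski, {\L}uczak, and Thomason conjectured that the weights $1,2,3$ suffice for every nice graph \cite{KLT}. After a series of constant bounds, among them $30$ \cite{ADMRT} and $5$ \cite{KKP}, this 1-2-3 Conjecture was proved by Keusch \cite{Keusch}.

Bartnicki, Grytczuk, and Niwczyk suggested that the particular numbers play no role, and that each edge may come with its own list of three reals \cite{BGN}. Cao showed that lists of size $17$ suffice \cite{Cao}, and Zhu lowered this to $5$ \cite{Zhu}. Very recently, the list conjecture was confirmed, for arbitrary $b$, through the solution of a permanent conjecture of Saxton \cite{Saxton}. We refer to Wu and Yang \cite{WY}, who also point to independent proofs, and to Koutsoutis and Koutsoutis \cite{KK}, who treat hypergraphs as well. These arguments need a field of characteristic zero.

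Weights from other groups have been part of the subject from the start. If $\Gamma$ has odd order and all of its elements may be used, then every nice $|\Gamma|$-colorable graph has a vertex-coloring weighting \cite{KLT}. Anholcer and Cichacz studied the same question for all finite abelian groups \cite{AC}. Bensmail, Hocquard, Lajou, and Sopena proved the analogue of the 1-2-3 Conjecture for products \cite{BHLSproof}, and they conjectured that lists of size $3$ suffice in the multiplicative group $\RR^\times$ of nonzero reals \cite{BHLSlist}.

We ask which list size is needed in an arbitrary infinite abelian group. Finite subgroups are an obstruction: if all edges of $K_{t+1}$ receive a subgroup of order $t\ge2$ as their list and $b=0$, then there are only $t$ possible weighted degrees. Hence a bound for all nice graphs can only exist if the torsion subgroup of $\Gamma$ has finite order $t$, and then at least $t+1$ elements per list are needed. In the other direction, a list of size $2t+1$ contains three elements that are distinct modulo torsion, so the real case gives the upper bound $2t+1$. For $\RR^\times$, this reduction appears in \cite{BHLSlist}. We determine the correct size up to $1$ for every group, and exactly for all but finitely many values of $t$.

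\begin{theorem}\label{thm:main}
Let $\Gamma$ be an infinite abelian group whose torsion subgroup has finite order $t$. Let $G=(V,E)$ be a nice graph, let $b:V\to\Gamma$, and let $L(e)\subseteq\Gamma$ be a list for each $e\in E$. Suppose that
\begin{enumerate}[(i)]
\item $|L(e)|= t+2$ for all $e\in E$, or
\item $t\ge18$ and $|L(e)|= t+1$ for all $e\in E$.
\end{enumerate}
Then there exists a vertex-coloring edge-weighting $\omega$ with $\omega(e)\in L(e)$ for all $e\in E$.
\end{theorem}

For example, the theorem applies to products in any number field, where $t$ is the number of roots of unity in the field.

The proof rests on a general result about linear forms. Throughout the paper, we consider forms $\varphi_i(x)=\sum_{j\in J}a_{ij}x_j$, $i\in I$, where $I$ and $J$ are finite and $a_{ij}\in\{-1,0,1\}$. We write $i\sim j$ if $a_{ij}\neq0$. For $S\subseteq I$, we denote by $N(S)$ the set of all $j$ with $i\sim j$ for some $i\in S$.

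\begin{theorem}\label{thm:forms}
Let $H$ be a torsion-free subgroup of an abelian group $\Gamma$, and for $A\subseteq\Gamma$ let $\kappa(A)$ be the number of cosets of $H$ that meet $A$. Let $L_j$, $j\in J$, and $F_i$, $i\in I$, be nonempty finite subsets of $\Gamma$ such that
\begin{equation}\label{eq:hall}
\sum_{j\in N(S)}\big(|L_j|-\kappa(L_j)\big)\ \ge\ \sum_{i\in S}\big(|F_i|+\kappa(F_i)\big)\qquad\text{for all } S\subseteq I.
\end{equation}
Then there are $x_j\in L_j$ such that $\varphi_i(x)\notin F_i$ for all $i\in I$.
\end{theorem}

The case $H=\Gamma$ is due to Wu and Yang. If $H$ has index $t$, their terms $|L_j|-1$ and $|F_i|+1$ thus become $|L_j|-t$ and $|F_i|+t$. Torsion therefore causes only an additive loss, as it does in Kneser's theorem on sumsets. We will see that neither occurrence of $t$ can be replaced by $t-1$.

Section~\ref{section:mainideas} explains the strategy and proves Theorem~\ref{thm:forms}, together with the lemmas that we need later. Theorem~\ref{thm:main} is proved in Section~\ref{section:main}. In Section~\ref{section:remarks}, we discuss sharpness and the cases that we leave open.

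\section{Main ideas and proof preparations}\label{section:mainideas}

In Keusch's proof \cite{Keusch}, the two sides of a maximum cut receive weighted degrees from different residue classes, so that only conflicts inside the two sides require further work. We follow this two-stage plan. First, we choose for each variable a coset of $H$. This determines the coset of each form, and many conditions are then satisfied automatically. Second, we choose the values inside the cosets. As $H$ is torsion-free, we can use the following result for this stage.

\begin{lemma}[Proposition~1.4 in \cite{WY}, special case]\label{lemma:WY}
Let $X_j$, $j\in J$, and $Y_i$, $i\in I$, be nonempty finite sets of reals such that
\begin{equation}\label{eq:WY}
\sum_{j\in N(S)}(|X_j|-1)\ \ge\ \sum_{i\in S}(|Y_i|+1)\qquad\text{for all } S\subseteq I.
\end{equation}
Then there are $x_j\in X_j$ such that $\varphi_i(x)\notin Y_i$ for all $i\in I$.
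\end{lemma}

We will apply it in the following form. Note that each $\varphi_i$ can also be evaluated in $\Gamma/H$.

\begin{lemma}\label{lemma:inside}
Let $H$ be a torsion-free subgroup of $\Gamma$ and let $\theta=(\theta_j)_{j\in J}$ be a tuple of cosets of $H$. Let $X_j\subseteq\theta_j$ and $Y_i\subseteq\varphi_i(\theta)$ be nonempty finite sets that satisfy \eqref{eq:WY}. Then there are $x_j\in X_j$ such that $\varphi_i(x)\notin Y_i$ for all $i\in I$.
\end{lemma}
\begin{proof}
Pick $r_j\in X_j$ for each $j$. The sets $X_j-r_j$ and $Y_i-\varphi_i(r)$ lie in a finitely generated subgroup of $H$. This subgroup is free abelian, so it embeds into $\RR$. We apply Lemma~\ref{lemma:WY} to the images of the translated sets and translate back.
\end{proof}

The difficulty lies in the first stage. Condition \eqref{eq:WY} concerns all subsets $S$, so it is not enough that few conditions survive in total, as a maximum cut would guarantee. We therefore attach a weight to each condition. The weights are chosen so that \eqref{eq:WY} follows by adding up inequalities that each concern one variable only. A similar use of weights, obtained from the Perron--Frobenius theorem, appears in work on majority colorings of digraphs \cite{GKP,KS}. Our weights come from a standard fact on approximate matrix scaling, see for instance \cite{LSW}. We include the short proof.

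\begin{lemma}\label{lemma:scaling}
Let $q_i\ge1$, $i\in I$, and $c_j\ge0$, $j\in J$, be integers such that $\sum_{j\in N(S)}c_j\ge\sum_{i\in S}q_i$ for all $S\subseteq I$, and let $\epsilon>0$. Then there are reals $\lambda_i>0$ such that, with $\Lambda_j:=\sum_{i\sim j}q_i\lambda_i$,
\[
\lambda_i\sum_{j\sim i}\frac{c_j}{\Lambda_j}\ \ge\ 1-\epsilon\qquad\text{for all } i\in I.
\]
\end{lemma}
\begin{proof}
Apply Hall's theorem to $q_i$ copies of each $i$ and $c_j$ copies of each $j$. We obtain integers $w_{ij}\ge0$, which vanish unless $i\sim j$, such that $\sum_jw_{ij}=q_i$ and $c'_j:=\sum_iw_{ij}\le c_j$. For $u\in\RR^I$, put
\[
g(u):=\sum_{j\in N(I)}c'_j\log\Big(\sum_{i\sim j}q_ie^{u_i}\Big)-\sum_{i\in I}q_iu_i.
\]
The logarithm that belongs to $j$ is at least $u_i$ for each $i\sim j$. Hence $g(u)\ge\sum_{i,j}w_{ij}u_i-\sum_iq_iu_i=0$. For $\delta>0$, the function $g(u)+\delta\|u\|^2$ therefore attains its minimum at some point $u$. At this point we have $\delta\|u\|^2\le g(0)$, and thus
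\[
\|\nabla g(u)\|=2\delta\|u\|\le2\sqrt{\delta g(0)}\le\epsilon,
\]
provided that $\delta$ is small enough. Let $\lambda_i:=e^{u_i}$. The $i$-th coordinate of $\nabla g(u)$ equals $q_i\big(\lambda_i\sum_{j\sim i}c'_j/\Lambda_j-1\big)$. As $q_i\ge1$ and $c_j\ge c'_j$, the statement follows.
\end{proof}

We can now carry out the first stage. In the next lemma, $c_j(\gamma)$ should be read as the supply of variable $j$ if it is placed into the coset $\gamma$, and $q_i(\gamma)$ as the demand of form $i$ if it lands in $\gamma$. The lemma says that Hall's condition for the totals over all cosets implies Hall's condition for a single choice of cosets.

\begin{lemma}\label{lemma:cosets}
Let $A$ be an abelian group. For $j\in J$, let $C_j\subseteq A$ be finite and nonempty, and let $c_j(\gamma)\ge0$, $\gamma\in C_j$, be integers with sum $c_j$. For $i\in I$, let $q_i(\gamma)\ge0$, $\gamma\in A$, be integers with finite sum $q_i$. Suppose that $\sum_{j\in N(S)}c_j\ge\sum_{i\in S}q_i$ for all $S\subseteq I$. Then there are $\theta_j\in C_j$ such that
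\[
\sum_{j\in N(S)}c_j(\theta_j)\ \ge\ \sum_{i\in S}q_i(\varphi_i(\theta))\qquad\text{for all } S\subseteq I.
\]
\end{lemma}
\begin{proof}
We may discard all $i$ with $q_i=0$. Apply Lemma~\ref{lemma:scaling} with $\epsilon:=1/(1+\sum_iq_i)$, and let $J'$ be the set of all $j\in N(I)$ with $c_j>0$. Choose $\theta\in\prod_jC_j$ so as to minimize
\[
\Psi(\theta):=\sum_{i\in I}\lambda_i\,q_i(\varphi_i(\theta))-\sum_{j\in J'}\frac{\Lambda_j}{c_j}\,c_j(\theta_j),
\]
and put $d_i:=q_i(\varphi_i(\theta))$.

Fix $j\in J'$. For $\gamma\in C_j$, let $\theta^\gamma$ arise from $\theta$ by replacing $\theta_j$ with $\gamma$. Up to a summand that does not depend on $\gamma$, the value $\Psi(\theta^\gamma)$ equals
\[
\psi(\gamma):=\sum_{i\sim j}\lambda_i\,q_i(\varphi_i(\theta^\gamma))-\frac{\Lambda_j}{c_j}\,c_j(\gamma).
\]
For $i\sim j$, the map $\gamma\mapsto\varphi_i(\theta^\gamma)$ is injective, because $a_{ij}=\pm1$. Consequently,
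\[
\sum_{\gamma\in C_j}\psi(\gamma)\le\sum_{i\sim j}\lambda_iq_i-\Lambda_j=0.
\]
Since $\psi$ attains its minimum at $\theta_j$, we get $\psi(\theta_j)\le0$, that is,
\[
c_j(\theta_j)\ \ge\ \frac{c_j}{\Lambda_j}\sum_{i\sim j}\lambda_id_i.
\]
This inequality also holds for $j\in N(I)\setminus J'$, where its right-hand side is zero. Summing it over $j\in N(S)$ yields
\[
\sum_{j\in N(S)}c_j(\theta_j)\ \ge\ \sum_{i\in S}d_i\,\lambda_i\sum_{j\sim i}\frac{c_j}{\Lambda_j}\ \ge\ (1-\epsilon)\sum_{i\in S}d_i\ >\ \sum_{i\in S}d_i-1,
\]
where the last step uses $d_i\le q_i$. Both ends of this chain are integers, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Let $A:=\Gamma/H$ and let $C_j$ be the set of cosets that meet $L_j$. For $\gamma\in C_j$, put $c_j(\gamma):=|L_j\cap\gamma|-1$. Put $q_i(\gamma):=|F_i\cap\gamma|+1$ if $\gamma$ meets $F_i$, and $q_i(\gamma):=0$ otherwise. The totals are $c_j=|L_j|-\kappa(L_j)$ and $q_i=|F_i|+\kappa(F_i)$. By \eqref{eq:hall}, we can apply Lemma~\ref{lemma:cosets} and obtain a tuple $\theta$ of cosets.

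Let $X_j:=L_j\cap\theta_j$ and $Y_i:=F_i\cap\varphi_i(\theta)$. Every $x\in\prod_jX_j$ satisfies $\varphi_i(x)\in\varphi_i(\theta)$, so it suffices to achieve $\varphi_i(x)\notin Y_i$ for those $i$ with $Y_i\neq\emptyset$. For these forms, the conclusion of Lemma~\ref{lemma:cosets} is exactly \eqref{eq:WY}, and Lemma~\ref{lemma:inside} provides $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

We may assume that $G$ is connected and has at least two edges. We replace $\Gamma$ by the subgroup generated by its torsion elements, the lists, and the values of $b$. This group is finitely generated, so it has a torsion-free subgroup $H$ of index $t$. We fix $H$ and define the \emph{excess} of an edge $e$ by
\[
\ex(e):=|L(e)|-\kappa(L(e))\ \ge\ |L(e)|-t.
\]

Two edges are \emph{neighbors} if they share exactly one vertex. For an edge $f=uv$, the condition $s_\omega(u)\neq s_\omega(v)$ says that the form
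\[
\varphi_f(\omega):=\sum_{e\ni u}\omega(e)-\sum_{e\ni v}\omega(e)
\]
avoids the single value $b(v)-b(u)$. The weight of $f$ itself cancels, so the variables of $\varphi_f$ are the neighbors of $f$. For $S\subseteq E$, the set $N(S)$ thus consists of all edges with a neighbor in $S$. Each condition contributes $2$ to the right-hand side of \eqref{eq:hall}.

For lists of size $t+2$, it remains to verify \eqref{eq:hall}, after a small reduction at pendant paths. The counting is essentially the same as for real lists, compare \cite[Lemma~3.2]{KK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
If $G$ is a path with two edges, each edge has to avoid one value. If $G$ is a path with three edges, the middle edge has to avoid two values, and the difference of the outer weights has to avoid one value. As $t+2\ge3$, we may assume that $G$ is neither of these paths.

Call an edge $f$ \emph{terminal} if it has only one neighbor, and denote this neighbor by $e_f$. The common vertex of $f$ and $e_f$ has degree $2$. By our assumption, the edges $e_f$ are pairwise distinct and not terminal. The condition of a terminal edge $f$ forbids one value of $\omega(e_f)$, and we delete this value from $L(e_f)$ if it is present. Afterwards, each $e_f$ has excess at least $1$, and all other edges have excess at least $2$.

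Let $E_0$ be the set of edges that are neither terminal nor of the form $e_f$, and let $S\subseteq E_0$. Let $S_1$ consist of the edges of $S$ with a neighbor in $S$, and put $S_0:=S\setminus S_1$. Then $S_1$ and $N(S_0)$ are disjoint subsets of $N(S)$, and the total excess of $S_1$ is at least $2|S_1|$. As $S_0$ is a matching, each edge $h$ has at most two neighbors in $S_0$. If $h=e_f$, it has at most one, because its only neighbor at one of its ends is $f\notin E_0$. In both cases, $h$ has at most $\ex(h)$ neighbors in $S_0$. On the other hand, each edge of $S_0$ has at least two neighbors. So the total excess of $N(S_0)$ is at least $2|S_0|$.

Hence \eqref{eq:hall} holds, and Theorem~\ref{thm:forms} gives a weighting that satisfies the conditions of all edges in $E_0$. The conditions of the terminal edges hold because of the deleted values. Finally, the weight of a terminal edge $f$ occurs only in the condition of $e_f$, so we can choose it again to satisfy that condition.
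\end{proof}

With lists of size $t+1$, an edge may have excess $1$, and Theorem~\ref{thm:forms} no longer applies. However, the list of an edge with small excess meets almost every coset. We will use spanning trees of such edges to steer the cosets of the weighted degrees, in the spirit of the argument for finite groups in \cite{KLT}. The following definition describes what we have to achieve.

\begin{definition}\label{definition:good}
A \emph{coset assignment} $\theta$ selects for each edge $e$ a coset $\theta(e)$ of $H$ that meets $L(e)$. The \emph{capacity} of $e$ is $\capa(e):=|L(e)\cap\theta(e)|-1$, and the \emph{color} of a vertex $v$ is
\[
\pi(v):=(b(v)+H)+\sum_{e\ni v}\theta(e)\ \in\ \Gamma/H.
\]
An edge is \emph{active} if its two ends have the same color. We call $\theta$ \emph{good} if each active edge can receive two units from its neighbors in such a way that no edge $e$ gives away more than $\capa(e)$ units.
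\end{definition}

Whether an edge $f$ is active depends only on the cosets of its neighbors. If all but one of these cosets are fixed, then at most one choice of the last coset makes $f$ active.

\begin{lemma}\label{lemma:good}
If there is a good coset assignment, then there is a vertex-coloring edge-weighting $\omega$ with $\omega(e)\in L(e)$ for all $e\in E$.
\end{lemma}
\begin{proof}
We choose $\omega(e)$ from $X_e:=L(e)\cap\theta(e)$. Then the ends of an inactive edge have weighted degrees in different cosets. For each set $S$ of active edges, we have $\sum_{e\in N(S)}\capa(e)\ge2|S|$. This is \eqref{eq:WY} with one forbidden value per form, so Lemma~\ref{lemma:inside} allows us to satisfy the conditions of all active edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
We construct a good coset assignment. Every edge has excess at least $1$. Call an edge \emph{wide} if its excess is at most $5$, and \emph{narrow} otherwise. The list of a wide edge meets all but at most four of the $t$ cosets.

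Consider the subgraph formed by the wide edges, and let $W$ be the set of vertices in those of its components that have at least two edges. Choose a spanning tree in each of these components, and let $R$ be the set of all tree edges. By construction, the wide edges of $G-W$ form a matching, and all edges between $W$ and $V\setminus W$ are narrow.

To begin with, we give each edge outside $R$ with at least one end in $W$ a coset in which it has capacity at least $1$. This is possible because its excess is positive. One unit of each such edge is \emph{reserved} for later use.

We next treat each component $D$ of $G-W$ that contains an edge. Our aim is to assign cosets to the edges of $D$ and to supply all active edges of $D$ without using reserved units. No edge of $R$ is incident to $D$, so the later choices on $R$ will not affect $D$. We distinguish two cases.

\begin{itemize}
\item Suppose that $D$ consists of a single edge $g$. Give $g$ any coset that meets its list. As $G$ is connected and has at least two edges, $g$ has a neighbor $h$. This edge joins $D$ to $W$, so it is narrow and meets no other component of $G-W$. If two cosets give $h$ positive capacity, we reassign to $h$ one of them for which $g$ is inactive. Otherwise, the present coset of $h$ accounts for its whole excess. Then $\capa(h)\ge6$, and $h$ can give two units to $g$ while keeping its reserved unit.

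\item Suppose that $D$ has at least two edges. Call an edge of $D$ \emph{exposed} if it has no narrow neighbor in $D$. An exposed edge has a wide neighbor in $D$ and is therefore narrow itself. It follows that the exposed edges form a matching, so each wide edge has at most two exposed neighbors. We assign cosets to the wide edges of $D$ one at a time. Whenever the current edge is the last unassigned neighbor of an exposed edge, we avoid the coset that would make this exposed edge active. This excludes at most two of at least $t-4$ options. Afterwards, all exposed edges are inactive.

We now apply Lemma~\ref{lemma:cosets} with $A=\Gamma/H$. The variables are the narrow edges $e$ of $D$, with $c_e(\gamma):=|L(e)\cap\gamma|-1$ for each coset $\gamma$ that meets $L(e)$. Thus $c_e=\ex(e)\ge6$. The forms are those of the non-exposed edges $f$ of $D$, restricted to these variables. We put $q_f(\gamma):=2$ for the unique value $\gamma$ of the restricted form that makes $f$ active, and $q_f(\gamma):=0$ otherwise.

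To check the hypothesis, let $S$ be a set of non-exposed edges of $D$. Each $f\in S$ selects a narrow edge of $D$ in $N(S)$ as follows. If $f$ is narrow and has a neighbor in $S$, it selects itself. Otherwise, it selects one of its narrow neighbors in $D$. The edges of the second kind are wide or have no neighbor in $S$, so they form a matching. Hence each narrow edge is selected at most three times, and the variables in $N(S)$ have total excess at least $6\cdot|S|/3=2|S|$.

Lemma~\ref{lemma:cosets} therefore provides cosets for the narrow edges of $D$ such that, for each set $S$ of active edges of $D$, the narrow edges of $D$ in $N(S)$ have total capacity at least $2|S|$. By Hall's theorem, each active edge of $D$ can receive two units from its neighbors in $D$.
\end{itemize}

Now only the edges of $R$ are unassigned, and the colors of all vertices outside $W$ are final. In each tree of $R$, choose a leaf $z$, let $y$ be its neighbor in the tree, and let $x\neq z$ be another neighbor of $y$ in the tree. Each other vertex $v$ of the tree has a \emph{depth}, which is its distance from $\{x,y,z\}$ in the tree, and a \emph{parent edge}, which is the first edge on its path to this set. We also fix two disjoint sets $P_0,P_1\subseteq\Gamma/H$ of seven colors each.

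We process the trees one after another. Within a tree, we first process the vertices outside $\{x,y,z\}$ one at a time, in order of non-increasing depth, and then we process $x,y,z$ simultaneously. For $v\in W$, let $B(v)$ be the set of edges outside $R$ that join $v$ to $V\setminus W$ or to a vertex processed strictly earlier. When $v$ is processed, the other ends of these edges have their final colors. We call a color \emph{frequent} for $v$ if more than $|B(v)|/3$ of these ends have it. At most two colors are frequent for $v$.

Let $v\notin\{x,y,z\}$ be the current vertex, and let $d$ be its depth. The parent edge is the only unassigned edge at $v$. As it is wide, we can give $v$ any color, with at most four exceptions. Since $7>4+2$, we can choose a color in $P_{d\bmod2}$ that is not frequent for $v$.

When we reach $x,y,z$, the only unassigned edges of the tree are $xy$ and $yz$. If we give them the cosets $\alpha$ and $\beta$, respectively, then
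\[
\pi(x)=\alpha+\gamma_x,\qquad \pi(y)=\alpha+\beta+\gamma_y,\qquad \pi(z)=\beta+\gamma_z,
\]
where $\gamma_x,\gamma_y,\gamma_z$ are already determined. We choose the two cosets in turn.
\begin{itemize}
\item We require that $\alpha$ meets $L(xy)$, that $\pi(x)$ is neither in $P_1$ nor frequent for $x$, and that $\pi(y)\neq\pi(z)$. None of these conditions depends on $\beta$. They exclude at most $4+7+2+1=14$ values of $\alpha$.
\item We require that $\beta$ meets $L(yz)$, that $\pi(y)$ is neither in $P_1$ nor frequent for $y$, that $\pi(z)$ is not frequent for $z$, and that $\pi(y)$ and $\pi(z)$ both differ from $\pi(x)$. This excludes at most $4+7+2+2+2=17$ values of $\beta$.
\end{itemize}
Both choices are possible because $t\ge18$. This completes the coset assignment, and it remains to supply the active edges with an end in $W$.

In each tree, the vertices $x,y,z$ have distinct colors. The vertices of depth $1$ have colors in $P_1$ and are attached to $x$ or $y$, whose colors lie outside $P_1$. Every other tree edge joins a color in $P_0$ to a color in $P_1$. Hence no edge of $R$ is active, and neither is the edge $xz$ if it exists.

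Every remaining edge with an end in $W$ belongs to exactly one set $B(v)$. As the color of $v$ is not frequent for $v$, this set contains at least twice as many inactive edges as active ones. All edges of $B(v)$ are neighbors of each other, and each still has its reserved unit. Thus each active edge of $B(v)$ can receive the reserved units of two inactive edges of $B(v)$, with no unit used twice. The assignment is good, and Lemma~\ref{lemma:good} finishes the proof.
\end{proof}

\section{Concluding remarks}\label{section:remarks}

If $H$ has index $t$, Theorem~\ref{thm:forms} applies whenever $\sum_{j\in N(S)}(|L_j|-t)\ge\sum_{i\in S}(|F_i|+t)$ for all $S$. Both correction terms are optimal. To see this, let $\Gamma=\ZZ\times\ZZ_t$ and $T=\{0\}\times\ZZ_t$. The single form $x_1+\dots+x_n$ cannot avoid $T$ if all lists equal $T$, however large $n$ is. So $|L_j|-t$ cannot be replaced by $|L_j|-(t-1)$. Next, take $n\ge2t+1$ variables with the common list $\{1,\dots,n-1\}\times\ZZ_t$, and require that each of the $\binom n2$ differences avoids $T$. This is impossible by the pigeonhole principle. But a set of these forms that involves $r$ variables has at most $\binom r2$ members, and $r(n-2)t\ge\binom r2(2t-1)$. So $|F_i|+t$ cannot be replaced by $|F_i|+(t-1)$.

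For graphs, the optimal list size is $t+2$ when $t=1$, as the triangle shows, and $t+1$ when $t\ge18$. For $2\le t\le17$, we do not decide between the two values, and we expect that $t+1$ is correct. We have not optimized the constant $18$, but the case $t=2$ seems to need a new idea. It contains the List Multiplicative 1-2-3 Conjecture \cite{BHLSlist}, which this paper does not settle: for $\RR^\times$, our bound is one larger than conjectured. A list of three reals that contains both signs has excess $1$ with respect to the positive reals, and two cosets leave too little room for the tree argument.

Finally, our method gives nothing for a list of excess zero. In particular, it does not resolve the conjecture that two real weights per edge and per vertex always suffice \cite{PW,WZ}. Deng and Qiu proved that conjecture when the two entries of every list differ by the same amount \cite{DQ}, but the general case remains open.

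\end{document}
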